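\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\cL}{\mathcal L}
\newcommand{\Lw}{L^2_\omega}

\title{A Short Proof of Nonlinear Stability in\\
Chemotaxis--Consumption Systems with General Motility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheng, Lai, and Song proved that the positive steady states of
$u_t=\Delta(u\phi(w))$, $w_t=D\Delta w-uw$, with zero population flux and
constant boundary nutrient, are exponentially stable when $D$ is large.
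We give a short proof of their theorem. Our unknowns are $u\phi(w)$ and
$w_t$, which are spatially constant at every steady state, whatever its
mass. One linear energy estimate and one contraction on the time
half-line yield global existence, exponential convergence in
$H^1\times H^3$, and Lipschitz dependence on the data and on the mass.
Of the three lower bounds on $D$ in the original theorem, we need only
the one used to construct the steady state. The $L^2\times H^1$ result
on an interval is derived from the same linear estimate.
\end{abstract}

\section{Introduction}\label{sec:intro}
We study a population of density $u$ that consumes a nutrient of
concentration $w$ and disperses at the rate $\phi(w)$:
\begin{equation}\label{eq:model}
 u_t=\Delta(u\phi(w)),\qquad w_t=D\Delta w-uw,\qquad
 \partial_\nu(u\phi(w))|_{\partial\Omega}=0,\quad w|_{\partial\Omega}=b.
\end{equation}
The constants $D$ and $b$ are positive, and $\Omega$ is a bounded domain
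of dimension at most three. The mass $\int_\Omega u$ does not change in
time. A perturbed steady state can therefore only be expected to relax
to a neighboring one, namely the one with the perturbed mass.

For background on consumption models we refer to \cite{LW}. Steady states
sustained by a boundary supply were constructed in \cite{BL,LWY}. When the
population diffusivity is constant, their stability was established by
Hong and Wang \cite{HW} on an interval, through antiderivatives, and by
Li and Li \cite{LL} in higher dimensions, through spectral estimates.
Chang, Xu, and Xu \cite{CXX} treat power-law motilities on a half-cylinder
with weighted energies. The theorem considered here is due to Cheng, Lai,
and Song \cite{CLS}.

\begin{theorem}[Informal main theorem]\label{thm:informal}
Let $\phi(s)$ and $s/\phi(s)$ be nondecreasing on $(0,b]$, and let $D$ be
large compared with the mass $m$. Then there is exactly one positive
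steady state of each mass close to $m$. A compatible datum near the state
of mass $m$ launches a unique global solution, which tends exponentially
to the steady state of its own mass. The limit is a Lipschitz function of
the datum, and the constants are locally uniform in $m$. The topology is
$H^1\times H^3$, and on an interval it may be lowered to $L^2\times H^1$.
\end{theorem}

Theorems~\ref{thm:main} and \ref{thm:interval} are the exact statements.
The proof in \cite{CLS} subtracts the limiting steady state and closes a
nonlinear $H^3$ energy inequality for the nutrient perturbation and the
Neumann potential of the population perturbation. We subtract nothing.
Instead we solve for
\begin{equation}\label{eq:variables}
 z=u\phi(w),\qquad y=D\Delta w-uw.
\end{equation}
The system says that $(u_t,w_t)=(\Delta z,y)$, so differentiating
\eqref{eq:variables} in time gives
\begin{equation}\label{eq:zy}
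\begin{aligned}
 z_t&=\phi(w)\Delta z+u\phi'(w)y, &\qquad \partial_\nu z|_{\partial\Omega}&=0,\\
 y_t&=D\Delta y-uy-w\Delta z, & y|_{\partial\Omega}&=0.
\end{aligned}
\end{equation}
The argument has three steps.

\medskip
\noindent\textbf{(i) A linear estimate.}
Freeze $(u,w)$ in \eqref{eq:zy} at the reference steady state.
The dissipation is then governed by a quadratic form in two variables,
whose discriminant is checked by hand. Hence $\nabla z$ and $\nabla y$
decay exponentially.

\smallskip
\noindent\textbf{(ii) A contraction.}
If $(\Delta z,y)$ is small and decays exponentially, its time integral
keeps $(u,w)$ near the reference state in $L^2\times H^2$ for all time.
This weak control is enough, because the coefficients in \eqref{eq:zy}
contain no derivatives of $u$ or $w$.

\smallskip
\noindent\textbf{(iii) Passage to $t=\infty$.}
The time integral converges, and its limit is a steady state depending
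Lipschitz-continuously on the datum. Thus the steady states of nearby
masses, with their Lipschitz bounds, are produced by the evolution.

\begin{remark}[Comparison with earlier arguments]
Several parts of the proof in \cite{CLS} become unnecessary: the nonlinear
high-order energy inequality, the local existence and continuation theory,
the regularization of $\phi$, the $W^{4,p}$ estimates for differences of
steady states, and the comparison of evolutions centered at different masses.

Other ingredients are borrowed. The stationary comparison and torsion
bounds, the two test functions in \eqref{eq:low}, and the proof of
nonnegativity follow \cite{CLS}, where the underlying duality identity is
credited to Tao and Winkler \cite{TW}. Up to a sign and a spatial mean,
\eqref{eq:zy} is the time-differentiated system that appears in
\cite[Section~4]{CLS} as one level of the energy. Exponential weights, and
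finding a limit within a family of equilibria by integrating a decaying
velocity, are familiar from the work of Pr\"uss, Simonett, and Zacher
\cite{PSZ}; we do not invoke their theorem. Uniqueness uses
Ole\u{\i}nik's test function, see \cite[Chapter~5]{V}. Our contribution
is to run the whole construction on \eqref{eq:zy}, with coefficients
controlled only in $L^2\times H^2$, and to weight the energy so that
no further restriction on $D$ arises.
\end{remark}

The result is stated in Section~\ref{sec:main}, and the reference state is
constructed in Section~\ref{sec:steady}. Step (i) occupies
Section~\ref{sec:linear}, and steps (ii) and (iii) occupy
Section~\ref{sec:global}. Appendix~\ref{app:interval} treats rough data
on an interval.

\section{Assumptions and main result}\label{sec:main}
Let $\Omega\subset\R^n$, $n\le3$, be a bounded connected open set of class
$C^4$. The $L^p(\Omega)$ norm is $\|\cdot\|_p$, and $\langle f\rangle$ is
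the mean of $f$. Put
\[
 H^2_N=\{f\in H^2:\partial_\nu f=0\},\qquad H^2_D=H^2\cap H^1_0,\qquad
 I_b=[b/4,5b/4].
\]
Symbols such as $CH^k$ and $L^2H^k$ refer to an arbitrary finite time
interval $[0,T]$. A state $S=(u,w)$ is measured by
\[
 |S|_k=\|u\|_{H^k}+\|w\|_{H^{k+2}},\qquad k=0,1,2.
\]

\begin{assumption}[Motility]\label{ass:phi}
The function $\phi\in C^3((0,\infty))$ is positive, and
$0\le s\phi'(s)\le\phi(s)$ for $0<s\le b$.
\end{assumption}

In other words, $\phi$ and $g(s)=s/\phi(s)$ are nondecreasing on $(0,b]$.
Let $\lambda_1$ be the lowest Dirichlet eigenvalue of $-\Delta$, let
$\tau\in H^2_D$ solve $-\Delta\tau=1$, and set
\[
 D_{\rm pos}(m)=\frac{2m}{|\Omega|}\|\tau\|_\infty .
\]
A \emph{positive steady state} of mass $\mu$ is a pair $(U,W)$ of positive
functions in $H^1\cap C(\overline\Omega)$ that solves \eqref{eq:model}
weakly and has $\int_\Omega U=\mu$. Testing the first equation with
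$U\phi(W)$ shows that this product is a constant $Z>0$, so
\begin{equation}\label{eq:steady}
 U=Z/\phi(W),\qquad D\Delta W=Zg(W),\qquad W|_{\partial\Omega}=b.
\end{equation}

\paragraph{Solutions and compatible data.}
By a \emph{solution} we mean a pair with $w$ positive and continuous on
$\overline\Omega\times[0,T]$ and
\[
 u\in CL^2\cap L^2(H^1\cap L^\infty),\qquad
 w-b\in L^2(H^2_D\cap W^{1,\infty}),\qquad w_t\in L^2L^2,
\]
which satisfies the nutrient equation almost everywhere, and the
population equation in the form
\begin{equation}\label{eq:weak}
 \int_\Omega(u(t)-u_0)\zeta
 =-\int_0^t\!\!\int_\Omega\nabla(u\phi(w))\cdot\nabla\zeta,
 \qquad\zeta\in H^1.
\end{equation}
We prove uniqueness in this class, which contains the strong solutions
of \cite{CLS}. As there, a datum $S_0=(u_0,w_0)\in H^1\times H^3$ is called
\emph{compatible} when $w_0=b$ and $D\Delta w_0=bu_0$ on $\partial\Omega$.

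\begin{theorem}[Nonlinear stability and mass selection]\label{thm:main}
Let $\phi$ satisfy Assumption~\ref{ass:phi}, and let $m>0$ and
$D\ge D_{\rm pos}(m)$. Then there are $r\in(0,m/2)$ and
$\delta,C,\omega>0$ with the following properties.
For each $\mu\in I_m=[m-r,m+r]$ there is exactly one positive steady state
$S_\mu=(U_\mu,W_\mu)$ of mass $\mu$. If $S_0$ is compatible and
$d_0=|S_0-S_m|_1<\delta$, then $\mu_0=\int_\Omega u_0$ lies in $I_m$, and:
\begin{enumerate}
\item[(a)] There is a unique global solution $S=(u,w)$ with datum $S_0$.
The nutrient takes values in $I_b$, and $u_0\ge0$ implies $u\ge0$.

\item[(b)] Let $Q=(q,\psi)$, where $\psi=w-W_{\mu_0}$ and $q\in H^2_N$ is
the mean-zero solution of $-\Delta q=u-U_{\mu_0}$. Then
\begin{equation}\label{eq:class}
 Q\in CH^3\cap L^2H^4,\qquad
 Q_t\in CH^1\cap L^2(H^2_N\times H^2_D),\qquad Q_{tt}\in L^2L^2.
\end{equation}

\item[(c)] We have $|\mu_0-m|+|S_{\mu_0}-S_m|_1\le Cd_0$ and, for $t\ge0$,
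\begin{align}
 |S(t)-S_{\mu_0}|_1+\|Q(t)\|_{H^3}&\le Ce^{-\omega t}d_0,\label{eq:decay}\\
 |S(t)-S_m|_1&\le Ce^{-\omega t}d_0+C|\mu_0-m|.\label{eq:offset}
\end{align}

\item[(d)] The maps $S_0\mapsto S_{\mu_0}$ and $S_0\mapsto S(t)$ are
Lipschitz in $H^1\times H^3$, uniformly in $t\ge0$. For each $T$, the map
$S_0\mapsto Q$ is Lipschitz into the spaces in \eqref{eq:class}.
\end{enumerate}
The same $r,\delta,C,\omega$ serve if $m$ is replaced by any $m'\in I_m$.
\end{theorem}

\begin{remark}[The hypotheses]
The theorem in \cite[Section~2]{CLS} also assumes $\phi\in C^5(I_b)$ and
$D>D_3(m)$, where $D_3(m)$ is the maximum of $D_{\rm pos}(m)$ and two energy
thresholds. It is therefore contained in Theorem~\ref{thm:main}.
The number $D_3(m)$ is at least $25b^2/(2\min_{I_b}\phi)$, whereas
$D_{\rm pos}(m)$ is independent of $b$ and $\phi$ and tends to zero with $m$.
For the relaxation example on an ellipse in \cite[Section~6]{CLS},
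$D_3(1)>56$ and $D_{\rm pos}(1)<0.15$.
\end{remark}

\paragraph{Standard tools.}
Three textbook facts will be used repeatedly. First, for $k=0,1,2$, the
Laplacian is an isomorphism from $H^{k+2}\cap H^2_D$ onto $H^k$, and
between the mean-zero subspaces of $H^{k+2}\cap H^2_N$ and $H^k$
\cite[Section~9.6]{B}. In particular $\|\nabla f\|_2\le C\|\Delta f\|_2$
on $H^2_N$ and on $H^2_D$.

Second, if $f$ lies in $L^2H^2_N$ or $L^2H^2_D$ and $f_t\in L^2L^2$, then
expansion in eigenfunctions gives
\begin{equation}\label{eq:time}
 f\in CH^1,\qquad \ddt\|\nabla f\|_2^2=-2\int_\Omega f_t\,\Delta f.
\end{equation}

Third, $H^2\subset C(\overline\Omega)$ compactly and $H^1\subset L^4$.
By the Leibniz rule, multiplication is therefore bounded from
$H^k\times H^2$ to $H^k$ for $k\le2$. Let $h\in C^3(I_b)$. Since
$\nabla^2h(w)=h'(w)\nabla^2w+h''(w)\nabla w\otimes\nabla w$, the map
$w\mapsto h(w)$ is Lipschitz in $H^2$ on any $H^2$-bounded set of
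$I_b$-valued functions. For $w,\tilde w$ in such a set, it follows that
\begin{equation}\label{eq:product}
 \|fh(w)-\tilde fh(\tilde w)\|_{H^k}
 \le C\bigl(\|f-\tilde f\|_{H^k}
       +\|\tilde f\|_{H^k}\|w-\tilde w\|_{H^2}\bigr),\qquad k=1,2.
\end{equation}

\section{The reference steady state}\label{sec:steady}

\begin{proposition}\label{prop:steady}
There is at most one positive steady state of any given mass.
If $D\ge D_{\rm pos}(m)$, there is one of mass $m$. It belongs to
$H^2\times H^4$ and satisfies
\begin{equation}\label{eq:bounds}
 \frac b2\le W\le b,\qquad
 \frac{m\phi(b/2)}{|\Omega|}\le Z\le\frac{m\phi(b)}{|\Omega|}
 \le D\lambda_1\phi(W).
\end{equation}
\end{proposition}

\begin{proof}
Take two positive states of equal mass, with $Z_1\le Z_2$. Both $W_i$ are
subharmonic, so $W_i\le b$. By \eqref{eq:steady} and the monotonicity of $g$,
\[
 D\|\nabla(W_2-W_1)^+\|_2^2
 =-\int_\Omega\bigl(Z_2g(W_2)-Z_1g(W_1)\bigr)(W_2-W_1)^+\le0.
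\]
Hence $W_2\le W_1$, and so $U_2\ge(Z_2/Z_1)U_1$. Integration gives
$Z_1=Z_2$, and exchanging the two states gives $W_1=W_2$.

For existence, let $\mathcal K=\{W\in C(\overline\Omega):b/2\le W\le b\}$.
Given $W\in\mathcal K$, put $Z=m/\int_\Omega\phi(W)^{-1}$ and let
$\widehat W\in b+H^2_D$ solve $D\Delta\widehat W=Zg(W)$. The number $Z$ lies
between $m\phi(b/2)/|\Omega|$ and $m\phi(b)/|\Omega|$. Therefore
$0\le Zg(W)\le mb/|\Omega|$, and the maximum principle gives
\[
 0\le b-\widehat W\le\frac{mb}{D|\Omega|}\,\tau\le\frac b2.
\]
Thus $W\mapsto\widehat W$ maps $\mathcal K$ continuously into a subset of
$\mathcal K$ that is bounded in $H^2$, hence relatively compact.
Schauder's theorem provides a fixed point, and $U=Z/\phi(W)$ has mass $m$.
Since $W\in H^2$, we have $U,g(W)\in H^2$ and then $W\in H^4$.

It remains to prove the last inequality in \eqref{eq:bounds}. A positive
first Dirichlet eigenfunction $e$ satisfies $\int e=\lambda_1\int\tau e$.
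Hence $\lambda_1\|\tau\|_\infty\ge1$ and $D\lambda_1\ge2m/|\Omega|$.
Finally, $g(W)\le g(b)$ gives $\phi(W)\ge\phi(b)/2$.
\end{proof}

\section{The linear energy}\label{sec:linear}
From now on $D\ge D_{\rm pos}(m)$ and $S_m=(U,W)$. For $S=(u,w)$ and
$V=(z,y)$, write the right-hand side of \eqref{eq:zy} as
\[
 \cL(S)V=\bigl(\phi(w)\Delta z+u\phi'(w)y,\ D\Delta y-uy-w\Delta z\bigr).
\]
Given $\omega>0$, put
\[
 \|F\|_{\Lw}^2=\int_0^\infty e^{2\omega t}\|F\|_2^2\dd t,\qquad
 [V]=\sup_{t\ge0}e^{\omega t}\|\nabla V\|_2
        +\|\Delta V\|_{\Lw}+\|V_t\|_{\Lw}.
\]
Let $X$ consist of those $V$ with $V\in L^2(H^2_N\times H^2_D)$ and
$V_t\in L^2L^2$ for every $T$, and $[V]<\infty$. The seminorm $[\,\cdot\,]$
vanishes on the constant pairs $(Z,0)$, which are the values of
\eqref{eq:variables} at steady states.

\begin{proposition}\label{prop:linear}
There are $\omega,C>0$ such that, for $V_0\in H^1\times H^1_0$ and
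$F\in\Lw$, the problem $V_t=\cL(S_m)V+F$, $V(0)=V_0$, has a unique solution
in $X$, and
\begin{equation}\label{eq:linear}
 [V]\le C\bigl(\|\nabla V_0\|_2+\|F\|_{\Lw}\bigr).
\end{equation}
The constants are uniform on compact sets of masses $m>0$ with
$D_{\rm pos}(m)\le D$.
\end{proposition}

\begin{proof}
\emph{The estimate.}
Let $\beta=Z/b^2$. Test the first equation with $-\Delta z$ and the second
with $\beta y$. By \eqref{eq:time} and
$\|\nabla y\|_2^2\ge\lambda_1\|y\|_2^2$,
\begin{equation}\label{eq:low}
 \frac12\ddt\bigl(\|\nabla z\|_2^2+\beta\|y\|_2^2\bigr)
 +\int_\Omega\bigl(A_1|\Delta z|^2+A_2\,y\Delta z+A_3y^2\bigr)
 \le\int_\Omega(\beta F_2y-F_1\Delta z),
\end{equation}
where $A_1=\phi(W)$, $A_2=U\phi'(W)+\beta W$, and $A_3=\beta(D\lambda_1+U)$.
Assumption~\ref{ass:phi} gives $0\le U\phi'(W)\le Z/W$. Hence, by
\eqref{eq:bounds},
\[
 0\le A_2\le\frac Zb\Bigl(\frac bW+\frac Wb\Bigr)\le\frac{5Z}{2b},\qquad
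 4A_1A_3=4\beta\bigl(D\lambda_1\phi(W)+Z\bigr)\ge\frac{8Z^2}{b^2}.
\]
Since $25/4<8$ and the $A_i$ are bounded, the quadratic form in
\eqref{eq:low} is at least $\gamma(|\Delta z|^2+y^2)$ for a constant
$\gamma>0$. Young's inequality gives
\[
 \ddt\bigl(\|\nabla z\|_2^2+\beta\|y\|_2^2\bigr)
 +\gamma\bigl(\|\Delta z\|_2^2+\|y\|_2^2\bigr)\le C\|F\|_2^2.
\]
Testing the second equation with $-\Delta y$ gives
\[
 \ddt\|\nabla y\|_2^2+D\|\Delta y\|_2^2
 \le C\bigl(\|\Delta z\|_2^2+\|y\|_2^2+\|F\|_2^2\bigr).
\]
For a small fixed $\varepsilon>0$, the energy
$E=\|\nabla z\|_2^2+\beta\|y\|_2^2+\varepsilon\|\nabla y\|_2^2$ therefore obeys
\[
 E'+2c\|\Delta V\|_2^2\le C\|F\|_2^2
\]
with $c>0$. Now $E$ is comparable to $\|\nabla V\|_2^2\le C\|\Delta V\|_2^2$,
so we can fix $\omega>0$ with $2\omega E\le c\|\Delta V\|_2^2$.
Multiplying by $e^{2\omega t}$ and integrating bounds the first two terms of
$[V]$. The third is bounded because
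$\|V_t\|_2\le C\|\Delta V\|_2+\|F\|_2$. This proves \eqref{eq:linear} and
uniqueness.

\emph{Existence.}
Project the first equation and its datum onto the first $N$ Neumann
eigenfunctions of $-\Delta$, and the second onto the first $N$ Dirichlet
eigenfunctions. This gives a linear system of ordinary differential
equations. The test functions $\Delta z$, $y$, $\Delta y$ belong to the
respective Galerkin spaces, so \eqref{eq:linear} holds uniformly in $N$.
A subsequence converges weakly in $L^2H^2\cap H^1(0,T;L^2)$ for every $T$,
and the limit is a solution in $X$.

All constants depend on the steady state only through \eqref{eq:bounds},
which gives the uniformity in $m$.
\end{proof}

\section{Global solutions and their limits}\label{sec:global}
Fix $R_0>0$ so small that $|S-S_m|_0\le R_0$ implies $\|w-W\|_\infty\le b/4$,
and call such states \emph{admissible}. Their nutrient takes values in $I_b$.
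Denote the change of variables \eqref{eq:variables} by
\[
 \Psi(S)=\bigl(u\phi(w),\ D\Delta w-uw\bigr).
\]
If $S_0,\tilde S_0$ are compatible and within distance $R_0$ of $S_m$ in
$|\cdot|_1$, then by \eqref{eq:product}
\begin{equation}\label{eq:data}
 \Psi(S_0)\in H^1\times H^1_0,\qquad
 \|\Psi(S_0)-\Psi(\tilde S_0)\|_{H^1}\le C|S_0-\tilde S_0|_1 .
\end{equation}
The zero trace here is exactly the condition $D\Delta w_0=bu_0$ on
$\partial\Omega$.

\subsection{The contraction}
We solve
\begin{equation}\label{eq:fixed}
 V_t=\cL(S)V,\qquad V(0)=\Psi(S_0),\qquad
 S(t)=S_0+\int_0^t(\Delta z,y)\dd s.
\end{equation}
Two inequalities are needed. By Cauchy--Schwarz, every $V\in X$ satisfies
\begin{equation}\label{eq:tail}
 \int_t^\infty\bigl(|(\Delta z,y)|_0+\|V_t\|_2\bigr)\dd s
 \le Ce^{-\omega t}[V].
\end{equation}
Moreover, for admissible $S,\tilde S$ and $V\in H^2_N\times H^2_D$,
\begin{equation}\label{eq:coefficients}
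 \|(\cL(S)-\cL(\tilde S))V\|_2\le C|S-\tilde S|_0\,\|\Delta V\|_2.
\end{equation}
Indeed, the coefficients $\phi(w)$ and $w$ of $\Delta z$ are Lipschitz
functions of $S$ with values in $L^\infty$. The coefficients $u\phi'(w)$ and
$u$ of $y$ are Lipschitz with values in $L^2$, and
$\|y\|_\infty\le C\|\Delta y\|_2$.

\begin{proposition}\label{prop:contraction}
There is $\delta_0\in(0,m|\Omega|^{-1/2})$ such that, for each compatible
$S_0$ with $|S_0-S_m|_1<\delta_0$, problem \eqref{eq:fixed} has a solution
$V\in X$ with $S(t)$ admissible for all $t$. These solutions satisfy
\begin{equation}\label{eq:V}
 [V]\le C\|\nabla\Psi(S_0)\|_2,\qquad
 [V-\tilde V]\le C|S_0-\tilde S_0|_1 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\delta_0\le R\le R_0$. The set
$B=\{V\in X:V(0)=\Psi(S_0),\ [V]\le R\}$ is complete for the metric
$[V-\tilde V]$. For $V\in B$, define $S$ by the last formula in
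\eqref{eq:fixed}. By \eqref{eq:tail},
\[
 |S(t)-S_m|_0\le CR,\qquad
 |S(t)-\tilde S(t)|_0\le|S_0-\tilde S_0|_0+C[V-\tilde V],
\]
where tildes refer to a second datum and an element of its ball.
In particular $S(t)$ is admissible if $R$ is small. Let $\mathcal TV$ be the
solution given by Proposition~\ref{prop:linear} for the datum $\Psi(S_0)$
and the force $F=(\cL(S)-\cL(S_m))V$. We have
\[
 F-\tilde F=(\cL(S)-\cL(S_m))(V-\tilde V)+(\cL(S)-\cL(\tilde S))\tilde V.
\]
So \eqref{eq:linear}, \eqref{eq:data}, and \eqref{eq:coefficients} give
\begin{align*}
 [\mathcal TV]&\le C_1\|\nabla\Psi(S_0)\|_2+C_1R\,[V],\\
 [\mathcal TV-\tilde{\mathcal T}\tilde V]
   &\le C_1|S_0-\tilde S_0|_1+C_1R\,[V-\tilde V],
\end{align*}
with $C_1$ independent of $R$ and $\delta_0$. Fix $R$ with $C_1R\le1/2$.
As $\Psi(S_m)=(Z,0)$ is constant, \eqref{eq:data} gives
$\|\nabla\Psi(S_0)\|_2\le C\delta_0$. For small $\delta_0$, the set $B$
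therefore contains the linear solution with $F=0$, and $\mathcal T$ is a
contraction of $B$ into itself. At the fixed points, the two inequalities
become \eqref{eq:V}.
\end{proof}

\subsection{Return to the physical variables}

\begin{proposition}\label{prop:physical}
The function $S$ of Proposition~\ref{prop:contraction} is a global solution
of \eqref{eq:model}. It converges to a positive steady state $S(\infty)$ of
mass $\mu_0$, and
\begin{equation}\label{eq:S}
 |S(t)-S(\infty)|_1\le Ce^{-\omega t}\|\nabla\Psi(S_0)\|_2,\qquad
 \sup_{0\le t\le\infty}|S(t)-\tilde S(t)|_1\le C|S_0-\tilde S_0|_1 .
\end{equation}
The pair $Q$ formed from $S-S(\infty)$ lies in the spaces \eqref{eq:class},
and is a Lipschitz function of $S_0$ in their norms.
\end{proposition}

\begin{proof}
\emph{The equations.}
The map $\Psi$ is $C^1$ from $\{S\in L^2\times H^2:\min w>0\}$ to
$L^2\times L^2$, and $S$ is absolutely continuous in $L^2\times H^2$ with
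$S_t=(\Delta z,y)$. The chain rule gives $\Psi(S)_t=\cL(S)V=V_t$.
The initial values agree, so $V=\Psi(S)$ for all $t$. The identity
$S_t=(\Delta z,y)$ is now the pair of equations in \eqref{eq:model}.
The boundary conditions hold because $z\in L^2H^2_N$ and $y\in L^2H^2_D$,
and the mass is conserved because $\int_\Omega\Delta z=0$.

\emph{The limit.}
By \eqref{eq:tail}, $S$ converges in $L^2\times H^2$ and $V$ converges in
$L^2$ as $t\to\infty$. Since $\|\nabla V(t)\|_2\le e^{-\omega t}[V]$, the
limit $V(\infty)=\Psi(S(\infty))$ is a constant pair $(Z_\infty,0)$, and
\begin{equation}\label{eq:weak-decay}
 \|V(t)-V(\infty)\|_{H^1}+|S(t)-S(\infty)|_0\le Ce^{-\omega t}[V].
\end{equation}
The mass of $S(\infty)$ is $\mu_0\ge m-|\Omega|^{1/2}\delta_0>0$. Thus
$Z_\infty>0$, and $S(\infty)$ is a positive steady state. Applying
\eqref{eq:tail} to $V-\tilde V$ and using \eqref{eq:data} and \eqref{eq:V},
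we also get
\begin{equation}\label{eq:weak-lip}
 \sup_{0\le t\le\infty}\bigl(\|V-\tilde V\|_{H^1}+|S-\tilde S|_0\bigr)
 \le C|S_0-\tilde S_0|_1 .
\end{equation}

\emph{The stronger norms.}
The relation $V=\Psi(S)$ can be written as $u=z/\phi(w)$,
$D\Delta w=y+zg(w)$. For any two admissible states with boundary nutrient
$b$, \eqref{eq:product} and Dirichlet regularity therefore give
\begin{equation}\label{eq:inverse}
 |S-\tilde S|_k\le C\bigl(\|V-\tilde V\|_{H^k}
             +\|\tilde z\|_{H^k}|S-\tilde S|_0\bigr),\qquad k=1,2.
\end{equation}
Along our solutions, $z$ is bounded in $H^1$ uniformly in $t$ and in the
datum. So the case $k=1$ turns \eqref{eq:weak-decay} and \eqref{eq:weak-lip}
into \eqref{eq:S}. Applied at two times, it shows that
$S\in C(H^1\times H^3)$, since $V\in CH^1$. By \eqref{eq:V} and
\eqref{eq:weak-lip}, $V$ is a bounded Lipschitz function of $S_0$ in
$L^2H^2$, and so is the constant pair $V(\infty)$. The case $k=2$ then shows
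that $S$ and $S(\infty)$ lie in $L^2(H^2\times H^4)$, by comparison with
$S_m$, and are Lipschitz in $S_0$ in that space.

Neumann regularity transfers these statements to $Q$ in $CH^3\cap L^2H^4$.
Finally, $-\Delta q_t=u_t=\Delta z$, so
\[
 Q_t=(\langle z\rangle-z,\ y).
\]
The claims about $Q_t$ and $Q_{tt}$ now follow from $V\in X$ and \eqref{eq:V}.
\end{proof}

\subsection{Uniqueness and nonnegativity}

\begin{lemma}\label{lem:unique}
A solution of \eqref{eq:model} is determined by its datum, and it has
$u\ge0$ whenever $u_0\ge0$.
\end{lemma}

\begin{proof}
For two solutions on $[0,T]$ with the same datum, put $v=u-\tilde u$,
$\chi=w-\tilde w$, and $p=\int_0^t(u\phi(w)-\tilde u\phi(\tilde w))\dd s$.
By \eqref{eq:weak}, $\int v\zeta=-\int\nabla p\cdot\nabla\zeta$. Take
\[
 \zeta=p_t=\phi(w)v+\tilde u\,(\phi(w)-\phi(\tilde w)),
\]
and test $\chi_t=D\Delta\chi-wv-\tilde u\chi$ with $\chi$. Adding, we find
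\[
 \frac12\ddt\bigl(\|\nabla p\|_2^2+\|\chi\|_2^2\bigr)+\int_\Omega\phi(w)v^2
 \le C(1+\|\tilde u\|_\infty)\|\chi\|_2\bigl(\|v\|_2+\|\chi\|_2\bigr).
\]
Here $\phi(w)$ has a positive lower bound and $\tilde u\in L^2L^\infty$.
The inequalities of Young and Gronwall give $\chi=0$ and $\nabla p=0$,
hence $v=0$.

Next, $u\in L^2H^1$ and $u_t\in L^2(H^1)'$, so we may test with
$u^-=\max\{-u,0\}$:
\[
 \frac12\ddt\|u^-\|_2^2
 =-\int_\Omega\phi(w)|\nabla u^-|^2
  -\int_\Omega\phi'(w)u^-\nabla w\cdot\nabla u^-
 \le C\|\nabla w\|_\infty^2\|u^-\|_2^2 .
\]
Since $\nabla w\in L^2L^\infty$, the function $u^-$ stays zero if it is
zero initially.
\end{proof}

\subsection{Nearby masses and proof of Theorem~\ref{thm:main}}
Choose $\eta\in C_c^\infty(\Omega)$ with $\int_\Omega\eta=1$. The datum
$(U+(\mu-m)\eta,\,W)$ is compatible and has mass $\mu$. For $\mu$ near $m$,
its limit in Proposition~\ref{prop:physical} is a positive steady state
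$S_\mu$ of mass $\mu$, and it is the only one by
Proposition~\ref{prop:steady}. The second estimate in \eqref{eq:S}, at
$t=\infty$, gives
\begin{equation}\label{eq:mass}
 |S_\mu-S_{\tilde\mu}|_1\le C|\mu-\tilde\mu|.
\end{equation}
Fix $r\in(0,m/2)$ so that this construction applies, and
$|S_\mu-S_m|_1<\delta_0/2$, whenever $|\mu-m|\le2r$. Put
$\delta=\min\{\delta_0/2,\ r|\Omega|^{-1/2}\}$.

Let $m'\in I_m$ be any reference mass, and let $S_0$ be compatible with
$d_0=|S_0-S_{m'}|_1<\delta$. Then $|S_0-S_m|_1<\delta_0$ and
$|\mu_0-m'|\le|\Omega|^{1/2}d_0\le r$. By uniqueness of steady states,
$S(\infty)=S_{\mu_0}$. Proposition~\ref{prop:physical} and
Lemma~\ref{lem:unique} give (a), (b), and (d).

Since $\Psi(S_{m'})$ is constant, \eqref{eq:data} gives
$\|\nabla\Psi(S_0)\|_2\le Cd_0$. Thus \eqref{eq:decay} follows from
\eqref{eq:S} and $\|Q\|_{H^3}\le C|S-S_{\mu_0}|_1$. The rest of (c)
follows from \eqref{eq:mass} and the triangle inequality. No constant
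depends on $m'$. \qed

\appendix
\section{Rough data on an interval}\label{app:interval}
On $\Omega=(0,1)$ we have $\tau=x(1-x)/2$ and $D_{\rm pos}(m)=m/4$.
The next theorem is the result of \cite[Appendix~B]{CLS}, with the
unspecified threshold $D_1(m)\ge m/4$ of that paper replaced by $m/4$.

\begin{theorem}[Stability on an interval]\label{thm:interval}
Let $\Omega=(0,1)$, let $\phi$ satisfy Assumption~\ref{ass:phi}, and let
$D>m/4>0$. There are $r,\delta,C,\omega>0$ such that the following holds.
If $u_0\in L^2$, $w_0\in b+H^1_0$, and
\[
 d_0=\|u_0-U_m\|_2+\|w_0-W_m\|_{H^1}<\delta,
\]
then $\mu_0\in I_m$ and \eqref{eq:model} has a unique global solution with
$u\in CL^2\cap L^2H^1$ and $w-b\in CH^1_0\cap L^2H^2$. Its nutrient takes
values in $I_b$, and
\begin{align*}
 \|u(t)-U_{\mu_0}\|_2+\|w(t)-W_{\mu_0}\|_{H^1}&\le Ce^{-\omega t}d_0,\\
 |\mu_0-m|+|S_{\mu_0}-S_m|_1&\le Cd_0.
\end{align*}
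The limit is a Lipschitz function of the datum in $L^2\times H^1$, and
$u_0\ge0$ implies $u\ge0$. The same constants serve for all reference
masses in $I_m$.
\end{theorem}

\begin{proof}
Decrease $r$ so that $D\ge\mu/4$ for $|\mu-m|\le2r$. Consider first a datum
of such a mass $\mu$, close to $S_\mu$, and write $S_\mu=(U,W)$ and
$Z=U\phi(W)$. We apply Proposition~\ref{prop:linear} at $S_\mu$. Its
constants are independent of $\mu$. By \eqref{eq:steady} and
\eqref{eq:mass}, $U$ and $W$ are also bounded in $W^{1,\infty}$ uniformly
in $\mu$.

We seek $u=U+v$ and $w=W+\psi$ with $v=p_{xx}$, where $P=(p,\psi)$ solves
\begin{equation}\label{eq:interval}
 P_t=\cL(S_\mu)P+N(P),\qquad
 N(P)=\binom{v[\phi(w)-\phi(W)]+U[\phi(w)-\phi(W)-\phi'(W)\psi]}{-v\psi}.
\end{equation}
The initial values are $\psi_0=w_0-W$ and the mean-zero $p_0\in H^2_N$ with
$p_0''=u_0-U$. Put
\[
 d=\|u_0-U\|_2+\|\psi_0\|_{H^1},\qquad
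 [P]_*=[P]+\operatorname*{ess\,sup}_{t\ge0}e^{\omega t}\|v\|_2+\|v_x\|_{\Lw}.
\]

\emph{The linear problem.}
Replace $N(P)$ by a given $F$ with $F,F_x\in\Lw$. In the Galerkin scheme,
$p$ is a cosine polynomial, so the first equation may also be tested with
$v_{xx}$. As $v_x$ vanishes at the endpoints,
\begin{align*}
 \frac12\ddt\|v\|_2^2
 &=-\int_0^1\bigl(\phi(W)v+U\phi'(W)\psi+F_1\bigr)_x\,v_x\\
 &\le-\frac{\phi(b/2)}2\|v_x\|_2^2+C\|P_{xx}\|_2^2+C\|F_x\|_2^2 .
\end{align*}
Multiply by $e^{2\omega t}$, integrate, use \eqref{eq:linear}, and pass to
the limit. The result is
\begin{equation}\label{eq:interval-linear}
 [P]_*\le C\bigl(d+\|F\|_{\Lw}+\|F_x\|_{\Lw}\bigr).
\end{equation}

\emph{The contraction.}
Let $[P]_*,[\tilde P]_*\le R$, with $R$ so small that
$\|\psi\|_\infty,\|\tilde\psi\|_\infty\le b/4$. The space $H^1(0,1)$ is an
algebra, and composition with $\phi$ or $\phi'$ is Lipschitz on its bounded
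sets of $I_b$-valued functions. Also
\[
 \phi(w)-\phi(\tilde w)-\phi'(W)(\psi-\tilde\psi)
 =(\psi-\tilde\psi)\int_0^1
   \bigl[\phi'(\tilde w+\theta(w-\tilde w))-\phi'(W)\bigr]\dd\theta .
\]
Consequently
\[
 \|N(P)-N(\tilde P)\|_{H^1}
 \le CR\|v-\tilde v\|_{H^1}
     +C\bigl(R+\|\tilde v\|_{H^1}\bigr)\|\psi-\tilde\psi\|_{H^1}.
\]
The weighted $L^2$ norm in time of the right-hand side is at most
$CR[P-\tilde P]_*$, and $N(0)=0$. Choose $R$ small and then $d$ small.
By \eqref{eq:interval-linear}, Banach's theorem applies on the set of $P$
with the prescribed initial value and $[P]_*\le R$. It gives a solution of
\eqref{eq:interval} with $[P]_*\le Cd$.

\emph{Conclusion.}
The equations \eqref{eq:interval} read $p_t=u\phi(w)-Z$ and
$w_t=Dw_{xx}-uw$. In particular $p_t\in L^2H^1$. Since
$\int v\zeta=-\int p_x\zeta_x$ for $\zeta\in H^1$, we obtain
\eqref{eq:weak}. Then $u\in L^2H^1$ and $u_t\in L^2(H^1)'$, so $u\in CL^2$.
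The bound $[P]_*\le Cd$ gives the decay estimate with $d$ in place of $d_0$.
Lemma~\ref{lem:unique} gives nonnegativity and uniqueness. Positivity of
the nutrient need not be assumed of a competitor: it agrees with our
solution while its nutrient is positive, so by continuity that nutrient
never falls below $b/4$.

Finally, let a datum lie at distance $d_0<\delta\le r$ from $S_{m'}$, where
$m'\in I_m$. Then $|\mu_0-m'|\le d_0$, so we may take $\mu=\mu_0$ above, and
\eqref{eq:mass} gives $d\le Cd_0$. The remaining assertions also follow
from \eqref{eq:mass}.
\end{proof}

\end{document}
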